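\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
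\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Birch and Swinnerton-Dyer formula modulo squares]{On the Birch and Swinnerton-Dyer formula modulo squares for quadratic twists of modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the abelian variety attached to a Hilbert newform of parallel weight two and trivial central character over a totally real field $F$. Assume that $[F:\Q]$ is odd or that $A$ has a place of potentially multiplicative reduction. Let $d\in F^\times$ be a square at the places where every quadratic twist of $A$ is wildly ramified; this is no condition when the level is cube-free. We show that, if the newform and its twist by $d$ have analytic rank at most one, then the Birch and Swinnerton-Dyer formula modulo squares holds for $A^d$ if and only if it holds for $A$. The result holds separately at every prime of the Hecke field, including those above $2$. At supercuspidal places the proof uses a formula for degrees of modular parametrizations, obtained from the Lubin--Tate tower.

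As a consequence, for a newform over $\Q$ of cube-free level, the formula holds modulo squares for $A$ over every quadratic field for which the two analytic ranks are at most one.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $F$, and for $d\in F^\times$ let $A^d$ be its quadratic twist. We ask how the Birch and Swinnerton-Dyer formula for $A^d$ is related to the formula for $A$, when both are read modulo squares.

Barrios and Mok \cite{BM}, extending earlier work of Mok, proved that the two are equivalent for elliptic curves over $\Q$ of analytic rank at most one. They require a positive discriminant that is prime to the conductor and split at all additive primes. For elliptic curves over $\Q$ the question has since been overtaken by the preprint \cite{OAI}, whose main theorem gives the exact formula in analytic rank at most one. That theorem does not cover higher dimensions or other base fields. In higher dimension, Agashe \cite{Ag} showed for newform quotients of prime level that the algebraic part of the central value over an imaginary quadratic field is a square, away from $2$ and the discriminant. Here we allow any dimension and any totally real base field. The twist may have any signature, and may be inert or ramified at additive places.

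\medskip

Our setting is as follows. Let $F$ be totally real, and let $\mathbf f$ be a Hilbert newform over $F$ of parallel weight two and trivial central character, with automorphic representation $\sigma$ and Hecke field $M$. We always assume:
\begin{equation}\tag{H}
[F:\Q]\text{ is odd, or }\sigma_v\text{ is special for some finite place }v.
\end{equation}
Then $\mathbf f$ determines an isogeny class of abelian varieties $A/F$ of dimension $[M:\Q]$, and we choose $A$ with $\End_F(A)=\OO_M$. The function $L(s,A/F)=(L(s,\mathbf f^\iota))_{\iota:M\to\R}$ takes values in $M\otimes\C$. The \emph{analytic rank} of $A$ is the order of $L(s,\mathbf f)$ at $s=1$. If it is $r\le1$, then it is the same for all the conjugates $\mathbf f^\iota$, the group $A(F)$ has rank $r$ over $\OO_M$, and $\Sha(A/F)$ is finite. This is the theorem of Gross--Zagier and Kolyvagin--Logachev in the generality of \cite{Zh,YZZ,Nek}.

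Let $\chi_d$ be the character of $F(\sqrt d)/F$, and put
\[
\epsilon_v(A^d)=\epsilon(\tfrac12,\sigma_v\otimes\chi_{d,v})\,\chi_{d,v}(-1).
\]
The product of these signs is the sign of the functional equation of $A^d$. At a real place $\epsilon_v(A^d)=-\operatorname{sgn}_v(d)$, and at a principal series place $\epsilon_v(A^d)$ is independent of $d$. Suppose that the square class of $d$ is prescribed at finitely many places, including all the discrete series places. By Friedberg--Hoffstein \cite[Theorem B]{FH}, infinitely many of these twists have analytic rank zero if the sign is $+1$, and one if it is $-1$.

\medskip

We use the refinement of the Birch and Swinnerton-Dyer formula that keeps track of the $\OO_M$-action, in the manner of Gross \cite{Gr}. It is an identity in the group of $\OO_M$-submodules $x\mathfrak a$ of $M_\R=M\otimes\R$, where $x\in M_\R^\times$ and $\mathfrak a$ is a fractional ideal of $M$. For a finite $\OO_M$-module $N$ put $|N|=\prod_\lambda\lambda^{\operatorname{length}N_\lambda}$. For $\OO_M$-lattices $P,P'$ in the same $M_\R$-module, define $[P:P']$ by $\det P'=[P:P']\det P$. Let $K$ be $F$ or a quadratic extension of $F$. Let $\mathcal A_K$ be the N\'eron model over $\OO_K$, with component groups $\Phi_w$, and put
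\begin{align*}
\Omega(A/K)&=[\Lie\mathcal A_K:H_1(A(K\otimes\R)^0,\Z)]\cdot|\pi_0A(K\otimes\R)|,\\
\Reg(A/K)&=[\Hom(A^\vee(K),\Z):A(K)/\mathrm{tors}],
\end{align*}
the second index being formed with the height pairing over $K$. With $L^*$ denoting the leading coefficient, put
\[
\cB(A/K)=\frac{L^*(1,A/K)\,|A(K)_{\rm tors}|\,|A^\vee(K)_{\rm tors}|}{|\Sha(A/K)|\,\Reg(A/K)\,\Omega(A/K)\prod_w|\Phi_w(\F_w)|}.
\]
Conjecturally $\cB(A/K)=\OO_M$. The norm of $\cB(A/K)$ is the ratio of the two sides of the usual Birch and Swinnerton-Dyer formula. That formula \emph{holds modulo squares} if this norm lies in $(\Q^\times)^2$.

Call a finite place $v$ \emph{wild} if every quadratic twist of $\sigma_v$ has conductor exponent at least $3$. Our main result is the following.

\begin{theorem}\label{1.1}
Let $d\in F^\times$ be a square in $F_v$ at every wild place $v$. If $A$ and $A^d$ have analytic rank at most one, then
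\[
\cB(A^d/F)=\mathfrak a^2\,\cB(A/F)
\]
for a fractional ideal $\mathfrak a$ of $M$. In particular, the Birch and Swinnerton-Dyer formula holds modulo squares for $A^d/F$ if and only if it does so for $A/F$.
\end{theorem}

The case $F=M=\Q$ contains Theorems 1.1 and 1.4 of \cite{BM}. If the level of $\mathbf f$ is cube-free there are no wild places, and $d$ is arbitrary. For instance, the exact formula is known for the surface $J_0(23)$ \cite{KS}. It therefore holds modulo squares for all its quadratic twists of analytic rank at most one.

\medskip

The proof has two ingredients. Fix a prime $\lambda$ of $M$, and write $x\sim y$ if $x/y$ is, or generates, a fractional ideal of $M$ whose order at $\lambda$ is even. For $K=F(\sqrt d)$ let $\Sigma(K)$ be the set of places with $\epsilon_v(A^d)\ne\epsilon_v(A)$. In Section~\ref{S2} we attach a purely local $\sim$-class $\delta(K_1,K_2)$ to $A/F_v$ and two \'etale quadratic $F_v$-algebras. The first ingredient compares a central derivative with a central value.

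\begin{theorem}\label{1.2}
Suppose that $L(1,A/F)\neq0$. Let $K_1,K_2$ be quadratic extensions of $F$ such that $K_1$ is totally imaginary, $L(s,A/K_1)$ has a simple zero at $s=1$, and $L(1,A/K_2)\neq0$. Suppose that $\Sigma(K_1)$ and $\Sigma(K_2)$ differ in exactly one place $v_0$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $v_0$ is real;
\item[(ii)] $A$ has multiplicative reduction at $v_0$;
\item[(iii)] $\sigma_{v_0}$ is supercuspidal and $v_0\notin\Sigma(K_1)$.
\end{enumerate}
Then
\[
\cB(A/K_2)/\cB(A/K_1)\sim\prod_{v\nmid\infty}\delta(K_{1,v},K_{2,v}).
\]
\end{theorem}

The second ingredient is local, and involves no hypothesis on ranks.

\begin{theorem}\label{1.3}
Let $v$ be a finite place. We have $\delta(K_1,K_2)\sim1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $K_1\cong K_2$;
\item[(b)] $A$ has good or multiplicative reduction at $v$;
\item[(c)] $v$ is odd, a ramified quadratic twist of $A$ has good reduction, and $K_1,K_2$ are ramified;
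\item[(d)] $A$ has potentially good reduction, inertia acts tamely through a group of order at least $3$, $K_1$ is the unramified field, and $K_2$ is ramified.
\end{enumerate}
\end{theorem}

That twisted central values are essentially squares goes back to Waldspurger \cite{Wa}. The plan of comparing the formulas of Gross--Zagier and Waldspurger by means of auxiliary twists is taken from \cite{Mok,BM}, and the degree formula at multiplicative places is the argument of Ribet--Takahashi \cite{RT}. The main new steps are the degree formula at supercuspidal places and case (d). There the Tamagawa factors are compared with the Jacobian of a hyperelliptic curve, of the kind that Edixhoven found in the stable reduction of $X_0(p^2)$ \cite{Ed1}.

Because $\delta$ is local, a theorem over $\Q$ can be used to evaluate it at some wild places. The following is the only result here that depends on the preprint \cite{OAI}, which supplies its first hypothesis.

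\begin{theorem}\label{1.4}
Grant the Birch and Swinnerton-Dyer formula modulo squares for elliptic curves over $\Q$ of analytic rank at most one. If $A$ is an elliptic curve, then in Theorem~\ref{1.1} no condition on $d$ is needed at the places with $F_v=\Q_p$. In particular $d$ is arbitrary if $2$ and $3$ split completely in $F$.
\end{theorem}

One expects Theorem~\ref{1.1} to hold for every $d$, but we have not been able to evaluate $\delta$ at the remaining wild places. Nor do we determine the square class of $\cB(A/F)$ itself. Over quadratic fields, however, we obtain an unconditional statement.

\begin{corollary}\label{1.5}
Let $F=\Q$, and let $K=\Q(\sqrt d)$ be a real or imaginary quadratic field in which the wild primes split. If $A$ and $A^d$ have analytic rank at most one, then $\cB(A/K)$ is the square of a fractional ideal of $M$. Hence the Birch and Swinnerton-Dyer formula holds modulo squares for $A/K$.
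\end{corollary}
\begin{proof}
Choose $d'$ of suitable sign, a square at the wild primes, with $L(1,A^{d'}/\Q)\neq0$. By the theory of modular symbols this value is an $M$-multiple of a real period, so $\cB(A^{d'}/\Q)$ is a fractional ideal. By Theorem~\ref{1.1} so is $\cB(A/\Q)$. Lemma~\ref{2.1} below then gives $\cB(A/K)=\cB(A/\Q)\cB(A^d/\Q)=(\mathfrak a\cB(A/\Q))^2$.
\end{proof}

Section~\ref{S2} defines $\delta$ and proves Theorem~\ref{1.2}. Section~\ref{S3} deduces Theorem~\ref{1.1} from it and from Theorem~\ref{1.3}, which is proved in Section~\ref{S4}. Section~\ref{S5} proves Theorem~\ref{1.4}.

\section{Proof of Theorem~\ref{1.2}}\label{S2}

Put $\OO=\OO_{M,\lambda}$, $\ord=\ord_\lambda$ and $T=T_\lambda A\cong\OO^2$. A pairing for which $M$ is self-adjoint is the trace of a unique $M$-bilinear pairing. Unless we say otherwise we use the latter. Multiplying a polarization by a totally positive element of $M$, we obtain $\rho\in\Hom(A,A^\vee)\otimes\Q$ for which the Weil pairing $T\times T\to\OO$ is perfect. At $\lambda$ it identifies $A^\vee$ with $A\otimes\mathfrak d^{-1}$, where $\mathfrak d^{-1}$ is the trace dual of $\OO_M$. This has three consequences.
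\begin{itemize}
\item We have $|A(K)_{\rm tors}|\,|A^\vee(K)_{\rm tors}|\sim1$.
\item In rank one, $\Reg(A/K)\sim\langle P,P\rangle$ for any non-torsion point $P$.
\item At a multiplicative place $\Phi_\lambda\cong\OO/m$. Here $m=\langle x,x\rangle\in M$ is the value of the monodromy pairing on an element $x$ that generates the period lattice at $\lambda$ \cite{SGA}.
\end{itemize}

Let $\cJ$ be a Jacobian, and $h$ a homomorphism up to isogeny from $\cJ$ to $A$ or to a good reduction of $A$. With trace-dual bases $(a_i),(a_i^*)$ of $M$, put
\[
\deg h=\sum_i a_i^*\,h h^\vee\rho\,a_i .
\]
On homology, Tate modules, period lattices or Dieudonn\'e modules, extend $h$ linearly over $M$ and let $h^*$ be its adjoint. Then $h^*y=\sum h^\vee\rho(a_iy)\otimes a_i^*$, so that
\begin{equation}\label{adj}
hh^*=\deg h .
\end{equation}
A self-adjoint endomorphism of a symplectic plane is a scalar. Thus $\deg$ is a quadratic form with values in $M$. For $h$ defined over $F$ it equals $hh^\vee\rho$, since $\sum a_i^*a_i=1$.

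\begin{lemma}\label{2.1}
Let $K=F(\sqrt d)$ be a field, with $A$ and $A^d$ of analytic rank at most one. Then $\cB(A/K)=\cB(A/F)\cB(A^d/F)$, and $|\Sha(A/K)|\sim1$.
\end{lemma}
\begin{proof}
The definition of $\cB$ applies to any abelian variety with $\OO_M$-action and is compatible with Weil restriction \cite{Mi1}. Factor the isogeny $\mathrm{Res}_{K/F}A\to A\times A^d$ into isogenies whose kernels are primary for primes $\mu$ of $M$. Each multiplies $\cB$ by a power of $\mu$. The power is trivial, because the norm of $\cB$ is an isogeny invariant \cite[I.7.3]{Mi2}.

Choose a polarization $\rho_0$ over $F$ that is an isomorphism at $\lambda$. It gives a perfect $\Q/\Z$-valued Cassels--Tate pairing $[\,,]$ on $N=\Sha(A/K)_\lambda$. By \cite[Theorem 5]{PS} we have $[x,x]=[x,c]$ for all $x$. Here $c$ comes from the class of $\mathrm{Pic}^{\rho_0}$, so it is the restriction of an element $c_0\in\Sha(A/F)_\lambda[2]$. Hence the pairing is antisymmetric, and $[ac,c]=2[ac_0,c_0]_F=0$ for $a\in\OO$.

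Let $W\subset\OO$ be the maximal unramified subring, and write $[\,,]$ as the trace of a $W$-bilinear pairing $\{\,,\}$. Then $\{c,c\}=0$. For $x\in c^\perp$ and $b\in W$ we have $\tr(b^2\{x,x\})=0$. Since the squares span $W$, it follows that $\{x,x\}=0$. So $c^\perp/Wc$ carries a perfect alternating pairing and has even length, and the same is true of $N$.
\end{proof}

\subsection*{The local factors}
Let $k=F_v$ be a finite completion, with residue field $\F_q$ of characteristic $p$, and write $\sigma$ for $\sigma_v$. Let $D$ be the quaternion division algebra over $k$. Let $\Pi^+$ be the representation $\sigma$ of $\GL_2(k)$, and $\Pi^-$ its Jacquet--Langlands transfer to $D^\times$ if there is one.

Let $K$ be an \'etale quadratic $k$-algebra with character $\eta$, and put $\epsilon(K)=\epsilon(\frac12,\sigma)\epsilon(\frac12,\sigma\otimes\eta)\eta(-1)$. By the theorems of Tunnell, Saito and Waldspurger \cite[Chapter 1]{YZZ}, the $K^\times$-invariant functionals on $\Pi^{\epsilon(K)}$ form a line, and there are none on $\Pi^{-\epsilon(K)}$. Moreover the integral of matrix coefficients of $\Pi^{\epsilon(K)}$ over $K^\times/k^\times$ converges and is not identically zero. By this multiplicity one, $\Pi^{\epsilon(K)}$ has a model over $M$, which we use from now on. Choose an invariant symmetric form $(\,,)$ on it.

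Put $c(K)=1$ if $K$ is split. Otherwise put
\[
c(K)=|\Phi_K(\F_K)|\cdot[\Lie\mathcal A_K:\Lie\mathcal A_k\otimes\OO_K].
\]
Giving $\OO_K^\times/\OO_k^\times$ volume one, define
\begin{equation}\label{beta}
\beta(K)=c(K)\,\frac{L(1,\eta)L(1,\sigma,\ad)}{\zeta_k(2)L(1,A/K)}\int_{K^\times/k^\times}(tf,f)\,dt ,
\end{equation}
for any $f\in\Pi^{\epsilon(K)}$ with nonzero integral. The integral is a constant in $M_\R^\times$ times the square of an $M$-valued functional of $f$. So the $\sim$-class of $\beta(K)$ is independent of $f$. By the Skolem--Noether theorem it is also independent of the embedding of $K$. We put
\[
\delta(K_1,K_2)=\beta(K_1)/\beta(K_2).
\]
If $\epsilon(K_1)=\epsilon(K_2)$, the same form is used for both. Otherwise we use \emph{matched} forms on $\Pi^+$ and $\Pi^-$, which we now define in the two cases that we need.

Suppose that $A$ has multiplicative reduction. Let $f^+$ be a newvector, and let $f^-$ span the line $\Pi^-$. The forms are matched if
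\begin{equation}\label{match1}
(f^+,f^+)\sim m(q^2-1)(f^-,f^-).
\end{equation}

Suppose that $\sigma$ is supercuspidal. Then $A$ has good reduction $\tilde A$ over the completed algebraic closure $\C_k$, and the Weil group $W_k$ acts semilinearly on $\tilde A$. For a smooth analytic curve $Y/\C_k$ put
\[
H(Y)=\prod_y\Hom(\Jac C_y,\tilde A)\otimes\Q,
\]
where $C_y$ runs over the residue curves of positive genus at Berkovich points of $Y$. When these are finite in number, put $\deg h=\sum_y\deg h_y$. Pull-back along a finite map of degree $n$ multiplies $\deg$ by $n$. If $Y$ is projective, then $\prod\Jac C_y$ is the abelian part of the reduction of $\Jac Y$. Reduction therefore gives a degree-preserving map $\Hom(\Jac Y,A)\otimes\Q\to H(Y)$.

Let $\cM_U=\coprod_{i\in\Z}\cM_U^i$, for $U\subset\GL_2(\OO_k)$, be the Lubin--Tate tower over $\C_k$. It has commuting actions of $\GL_2(k)$, $D^\times$ and $W_k$, and $W_k$ permutes the $\cM^i_U$ transitively. Put
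\[
\cH=\varinjlim_U H(\cM_U)^{k^\times\times W_k},\qquad
\|h\|^2=\frac{\deg(h|\cM_U^0)}{[\GL_2(\OO_k):U]} .
\]
This quadratic form is invariant under $\GL_2(k)\times D^\times$. By Carayol's theorem \cite{Ca2,Ca3}, the irreducible $\ell$-adic representation of $W_k$ attached to $\sigma$ (for $\ell\neq p$) has multiplicity space $\Pi^+\otimes\Pi^-$ in $\varinjlim H^1(\cM_U/k^\times)$. The cohomology of the residue curves is a subquotient of this $H^1$. Hence $\cH$ is zero or isomorphic to $\Pi^+\otimes_M\Pi^-$, and it will be seen to be nonzero whenever we use it. Write $\|f^+\otimes f^-\|^2=b\,(f^+,f^+)(f^-,f^-)$, where $b\in M^\times$ is well defined up to squares. The forms are matched if
\begin{equation}\label{match2}
b\sim(q-1)\dim\Pi^- .
\end{equation}

\subsection*{The global formula}
Let $\Sigma$ be a finite set of discrete series places containing all the real places. We define a representation $\Pi_\Sigma$ over $M$ with an invariant quadratic form $Q$.
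\begin{itemize}
\item If $\#\Sigma$ is even, let $B$ be the quaternion algebra ramified at $\Sigma$. Then $\Pi_\Sigma$ is the space of locally constant $M$-valued functions on $B^\times\hat F^\times\backslash\hat B^\times$ with the Hecke eigenvalues of $\mathbf f$, and $Q(f)$ is the mean value of $f^2$.
\item If $\#\Sigma$ is odd, let $X_U/F$ be the Shimura curves attached to $\Sigma$. Then $\Pi_\Sigma=\varinjlim\Hom_F(\Jac X_U,A)\otimes\Q$ and $Q(f)=2\deg f/\vol X_U$, where $\vol X_U=\int_{X_U(\C)}dx\,dy/2\pi y^2$.
\end{itemize}
Factor $\Pi_\Sigma=\bigotimes_{v\nmid\infty}\Pi_v^\pm$ and $Q=\bigotimes(\,,)_v$, with spherical vectors of norm one at almost all places. Use these forms to define $\beta_v$.

\begin{lemma}\label{2.2}
Let $K/F$ be quadratic, and let $\Sigma$ be the union of $\Sigma(K)$ and the real places. Suppose that $K$ is totally imaginary and $L(s,A/K)$ has order $r\le1$ at $s=1$, or that exactly one real place splits in $K$ and $r=0$. Then
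\[
\cB(A/K)\sim\kappa\prod_{v\nmid\infty}\beta_v(K_v)^{-1},
\]
where $\kappa\in M_\R^\times$ is independent of $K$ and $\Sigma$.
\end{lemma}
\begin{proof}
A basis of $\Lie A$ over $M\otimes F$ gives an $M\otimes F$-valued differential $\omega$. For a real place $v$, let $\Omega_v^\R$ be its period on a nonzero class in $H_1(A(F_v)^0,\Q)$. Let $\Omega_v^\C=2\operatorname{Im}(\bar\omega_1\omega_2)$, where $\omega_1,\omega_2$ are its periods on a symplectic $M$-basis of $H_1(A(\bar F_v),\Q)$. The index of two lattices in $\Lie A$ is squared on tensoring with $\OO_K$. Hence Lemma~\ref{2.1} gives
\begin{equation}\label{B}
\cB(A/K)\sim\frac{|d_K|^{1/2}L^{(r)}(1,A/K)}{\Reg(A/K)\prod_{v|\infty}\Omega_v\prod_{v\nmid\infty}c(K_v)},
\end{equation}
with $\Omega_v=\Omega_v^\C$ if $K_v=\C$, and $\Omega_v=(\Omega_v^\R)^2$ otherwise.

Give $K^\times\mathbb A_F^\times\backslash\mathbb A_K^\times$ the Tamagawa measure, of total volume $2L(1,\eta)$. Its real factors give $\C^\times/\R^\times$ volume $2$ and are $dy/|y|$ on $\R^\times$. Its finite part gives $\hat\OO_K^\times/\hat\OO_F^\times$ volume $\mathfrak v=|d_F/d_K|^{1/2}$.

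Suppose that $K$ is totally imaginary. If $r=0$, let $P(f)$ be the integral of $f\in\Pi_\Sigma$ over this torus, and put $\langle P,P\rangle=P^2$. If $r=1$, let $P(f)$ be the integral of $f$ over an orbit of CM points, and let $\langle\,,\rangle$ be the height over $K$. The formulas of Waldspurger and of Yuan--Zhang--Zhang (\cite[Theorems 1.4 and 1.2]{YZZ}; see also \cite[\S2]{CST}) then both read
\begin{equation}\label{GZW}
\langle P(f),P(f)\rangle=\frac{\zeta_F(2)L^{(r)}(\frac12,\sigma_K)}{L(1,\sigma,\ad)}
\prod_v\frac{L(1,\eta_v)L(1,\sigma_v,\ad)}{\zeta_v(2)L(\frac12,\sigma_{K,v})}\int_{K_v^\times/F_v^\times}(tf_v,f_v)_v\,dt ,
\end{equation}
with complete $L$-functions. (The Petersson norm of \cite{YZZ} is $2Q$. Their degree pairing is $Q/2$, and their height is over $F$.) The left side is $\sim\mathfrak v^2\Reg(A/K)$. At each real place, $L(1,\eta_v)$ times the integral is $2/\pi$. Therefore
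\begin{equation}\label{CM}
\frac{L^{(r)}(1,A/K)}{\mathfrak v\,\Reg(A/K)}\sim\kappa'\prod_{v\nmid\infty}\frac{c(K_v)}{\beta_v(K_v)}
\end{equation}
with $\kappa'$ depending only on $\sigma$. With \eqref{B} this proves the lemma for such $K$.

Suppose that one real place $w$ splits in $K$, and let $B$ be ramified at $\Sigma(K)$. At $w$ we have $X_U(\C)=B^\times\backslash(\C-\R)\times\hat B^\times/U$, up to cusps, and complex conjugation acts by $z\mapsto\bar z$ \cite{MS}. Make $K_w$ diagonal in $B_w=M_2(\R)$. For $f\in\Pi_\Sigma$, let $\varphi(g)$ be the value of $f^*\omega$ on the translate by $g$ of the tangent vector $\partial_y$ at $i$. The components of $\varphi$ are automorphic forms on $B^\times$, of extreme weight at $w$. Waldspurger's formula \eqref{GZW} applies to them, with $|P(\varphi)|^2$ on the left and the mean of $|\varphi|^2$ as norm. By \eqref{adj} this mean is
\[
\frac{\frac12\Omega_w^\C\deg f}{2\pi\vol X_U}=\frac{\Omega_w^\C}{8\pi}\,Q(f).
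\]
The period $P(\varphi)$ is $\mathfrak v$ times the integral of $f^*\omega$ over a rational combination of closed geodesics. This cycle is invariant under $-1\in\R^\times$, which acts on it by complex conjugation. Hence $P(\varphi)\in\mathfrak v\,\Omega_w^\R M$.

At $w$ we have $L(1,\eta_w)=1$. The normalized matrix coefficient is $4y/(1+y)^2$ for $y>0$ and zero for $y<0$, and its integral is $4$. So the factor $2/\pi$ at $w$ is replaced by $4\Omega_w^\C/8\pi\sim(2/\pi)\Omega_w^\C$. Thus \eqref{CM} holds with $(\Omega_w^\R)^2/\Omega_w^\C$ in place of the regulator, and \eqref{B} gives the same constant $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{1.2}]
In case (i) the two fields give the same $\Sigma$, and Lemma~\ref{2.2} suffices. In the other cases put $v=v_0$ and $\Sigma_i=\Sigma(K_i)$. Let $X_U$ be the curves attached to $\Sigma_1$, and $B$ the definite algebra attached to $\Sigma_2$. Use the same local forms away from $v$ in $\Pi_{\Sigma_1}$ and $\Pi_{\Sigma_2}$. By Lemma~\ref{2.2}, we must show that the resulting forms at $v$ are matched. We take $U=U_vU^v$ with $U_v\supset\OO_k^\times$ and $U^v$ sufficiently small, so that $\vol X_U$ is minus the Euler characteristic of the open curve.

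We first count points. Suppose that $v\notin\Sigma_1$, and let $X_0$ be the curve of maximal level at $v$. Its set of supersingular points is $\mathcal S=B^\times\backslash\hat B^\times/\OO_D^\times U^v$. At Iwahori level there is a regular model whose special fibre is two copies of that of $X_0$ crossing at $\mathcal S$ \cite{Ca1,KM}. Thus $(q+1)\vol X_0=2\vol X_0+2\#\mathcal S$, that is,
\begin{equation}\label{ss}
2\#\mathcal S=(q-1)\vol X_0 .
\end{equation}
Suppose that $v\in\Sigma_1$ and $U_v$ is maximal. The theorem of \v Cerednik--Drinfeld \cite{BZ} gives a regular semistable model with rational components, whose dual graph is bipartite and $(q+1)$-regular. Its set $\mathcal S$ of edges is the double coset space of $B$ with Iwahori level at $v$. Here $\vol X_U=2\#\mathcal S\,(q-1)/(q+1)$.

\medskip
\textbf{Case (ii).} In both situations we have a bipartite dual graph $\Gamma$ with edge set $\mathcal S$, compatibly with the Hecke action away from $v$, and $2\#\mathcal S/\vol X_U\sim q^2-1$. The period lattice of $\Jac X_U$ is $H_1(\Gamma,\Z)$. It is a group of functions on $\mathcal S$, and the monodromy pairing is the sum of products \cite{SGA}. For $f=f^\pm\otimes f^v\in\Pi_{\Sigma_1}$ put $\varphi=f^*x\in H_1(\Gamma,M)$, with $x$ as in the definition of $m$. By \eqref{adj}, $\sum_{\mathcal S}\varphi^2=m\deg f$. The map $f^v\mapsto\varphi$ is equivariant, so by strong multiplicity one $\varphi$ is an $M^\times$-multiple of $f^\mp\otimes f^v\in\Pi_{\Sigma_2}$. Finally
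\[
Q(f)=\frac{2\#\mathcal S}{m\vol X_U}\,Q(\varphi)\sim m(q^2-1)Q(\varphi),
\]
which is \eqref{match1}.

\medskip
\textbf{Case (iii).} We use two results of Carayol \cite{Ca1,Ca2} (for modular curves see \cite{KM,Ca3}). First, the supersingular locus of $X_U$ over $\C_k$ is
\[
B^\times\backslash\cM_{U_v}\times\hat B^{v\times}/U^v,
\]
compatibly with the Hecke action and, up to the centre, with $W_k$. Second, the other residue curves of positive genus are the Igusa components, and no supercuspidal representation of $\GL_2(k)$ occurs in their cohomology.

The reduction of $f\in\Pi_{\Sigma_1}$ is therefore supported on the supersingular locus. It is invariant under the centre, and under $W_k$ because $f$ is defined over $F$. So its restriction to $\cM\times\{g^v\}$ is an element $\Psi_f(g^v)$ of $\cH$. Putting $\Psi_f(g_vg^v)=g_v^{-1}\Psi_f(g^v)$, we obtain a $D^\times$-equivariant function on $B^\times\hat F^\times\backslash\hat B^\times$. Summing degrees over the supersingular points gives
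\[
\deg f=\#\mathcal S\cdot[\GL_2(\OO_k):U_v]\cdot\operatorname{mean}\|\Psi_f\|^2 .
\]
By \eqref{ss} this says that $Q(f)=(q-1)\operatorname{mean}\|\Psi_f\|^2$. In particular $\cH\ne0$.

By strong multiplicity one, $f\mapsto\Psi_f$ is an equivariant map from $\Pi_{\Sigma_1}$ to $(\Pi_{\Sigma_2}\otimes\cH)^{D^\times}$. Let $(e_i)$ be an orthogonal basis of $\Pi^-$. Schur's lemma gives an $a\in M^\times$ with
\[
\Psi_{f_v\otimes f^v}=a\sum_i\frac{(e_i\otimes f^v)\otimes(f_v\otimes e_i)}{(e_i,e_i)} .
\]
Hence $\operatorname{mean}\|\Psi_f\|^2=a^2b\dim\Pi^-\cdot Q(f)$, and \eqref{match2} follows.
\end{proof}

\section{Proof of Theorem~\ref{1.1} modulo Theorem~\ref{1.3}}\label{S3}

Let $S$ be the set of finite places at which no quadratic twist of $A$ has good reduction. Two twists \emph{agree} at $v$ if their parameters have the same class in $F_v^\times/(F_v^\times)^2$. We say that $(A_1,A_2)$ is \emph{linked} at $v\in S$ if one of the following holds:
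\begin{enumerate}
\item the reduction at $v$ is potentially multiplicative;
\item it is potentially good, and $A_1,A_2$ agree at $v$;
\item it is potentially good, $A_1$ is tamely ramified at $v$, and $A_2$ is a twist of $A_1$ by a character ramified at $v$.
\end{enumerate}
In case (3) inertia acts on $A_1$ through a group of order at least $3$, since $v\in S$.

\begin{lemma}\label{3.1}
Let $A_1,A_2$ be twists of $A$ of analytic ranks one and zero respectively, linked at every $v\in S$. If $\epsilon_v(A_1)\neq\epsilon_v(A_2)$ at exactly one place $v_0$, then $\cB(A_1/F)\sim\cB(A_2/F)$.
\end{lemma}
\begin{proof}
We choose an auxiliary twist $A_0\neq A_2$ with the following properties.
\begin{itemize}
\item[(a)] At each real place, $A_0$ agrees with the twist of $A_1$ by $-1$.
\item[(b)] At $v\in S$, $A_0$ has multiplicative reduction in case (1), agrees with $A_1$ in case (2), and agrees with the nontrivial unramified twist of $A_1$ in case (3).
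\item[(c)] $A_0$ has good reduction at the places outside $S$ that divide $2$ or are bad for $A_1$ or $A_2$.
\item[(d)] $L(1,A_0/F)\neq0$.
\end{itemize}
By \cite{FH} it is enough to arrange that the sign of $A_0$ is $+1$. At each place of potentially good reduction $\epsilon_v(A_0)=\epsilon_v(A_1)$; in case (3) this holds because the conductor exponent is even. If there is a place of type (1), the split and nonsplit multiplicative twists have opposite signs there, and we take the appropriate one. If there is none, then $[F:\Q]$ is odd by (H), and (a) makes the sign of $A_0$ opposite to that of $A_1$.

Let $A_i$ be the twist of $A_0$ by $K_i/F$. Then $K_1$ is totally imaginary, and the sets $\Sigma(K_i)$ formed for $A_0$ differ exactly in $v_0$. If the reduction at $v_0$ is potentially good, then $\sigma_{v_0}$ is supercuspidal and $v_0\notin\Sigma(K_1)$. So Theorem~\ref{1.2} applies to $A_0$.

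Theorem~\ref{1.3} covers the places in (b) and (c). Any other finite place is odd and good for $A_1$ and $A_2$. There, either $A_0$ is good or we are in case (c) of Theorem~\ref{1.3}. Hence $\cB(A_0/K_1)\sim\cB(A_0/K_2)$. By Lemma~\ref{2.1} we may cancel the common factor $\cB(A_0/F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{1.1}]
The \emph{type} of a twist is the collection of its square classes at $S$ and at the real places. By \cite{FH}, every type contains twists of analytic rank at most one, and we consider only these. If two types differ at just one real place, Lemma~\ref{3.1} applies, in one order or the other, to any twists of those types. It follows that the $\sim$-class of $\cB$ depends only on the square classes at $S$.

Now change the class at a single place $v\in S$, so that the old and new classes are linked. Choose the real components of the old type so that its sign is $-1$. If $\epsilon_v$ changes, keep these components in the new type. If it does not, change one of them. In both cases Lemma~\ref{3.1} shows that the class of $\cB$ is unchanged.

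If $v$ is not wild, the links connect all the square classes at $v$. This is clear in the potentially multiplicative case. In the other case some twist is tame, so is its unramified twist, and both are linked to all the remaining classes. Thus $\cB(A^d/F)\sim\cB(A/F)$ when $d$ is a square at the wild places. Since $\lambda$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{1.3}}\label{S4}

Case (a) is immediate from the definition. In the other cases we evaluate \eqref{beta}.

\subsection*{Good reduction and its twists}
Suppose that $A$ has good reduction, with trace of Frobenius $a\in M$. Embed $\OO_K$ in $M_2(\OO_k)$, and let $f$ be spherical. If $K$ is split or unramified, then $\beta(K)=(f,f)$ by the unramified computation in \cite{Wa}. If $K$ is ramified, the integral is $(1+a/(q+1))(f,f)$. Moreover
\[
L(1,A/K)^{-1}=\frac{q+1-a}{q},\qquad
\frac{L(1,\sigma,\ad)}{\zeta_k(2)}=\frac{q(q+1)}{(q+1)^2-a^2},
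\]
so again $\beta(K)=(f,f)$.

In case (c), $\sigma$ is the twist of an unramified representation by a character $\chi$, and $\chi\circ\Nm_{K/k}$ is unramified. The last computation applies with $a$ replaced by $\pm a$, and gives $\beta(K)=c(K)(f,f)$. The component groups over $K_1$ and $K_2$ vanish. The indices of Lie algebras agree, because $K_1$ and $K_2$ become isomorphic over an unramified extension. So $\delta\sim1$.

\subsection*{Multiplicative reduction}
Let $a=1$ if the reduction is split, and $a=-1$ otherwise. Then $L(1,\sigma,\ad)=\zeta_k(2)$, and $\Pi^-$ is the unramified character sending a uniformizer of $D$ to $a$. The values are as follows.
\[
\begin{array}{l|c|c|l}
K&\epsilon(K)&c(K)&\beta(K)/c(K)\\ \hline
\text{split}&+&1&(1+q^{-1})(f^+,f^+)\\
\text{ramified},\ a=-1&+&2&2(1+q^{-1})(f^+,f^+)\\
\text{unramified}&-&m&(1-q^{-1})(f^-,f^-)\\
\text{ramified},\ a=1&-&2m&2(1-q^{-1})(f^-,f^-)
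\end{array}
\]
In the first row, the newvector in the Kirillov model is $a^{v(y)}|y|1_{\OO_k}(y)$, so the integral is $(1-q^{-2})L(1,A/K)(f^+,f^+)$. In the other rows the vector is $K^\times$-invariant; in the second row this is because a uniformizer of $K$ acts as the Atkin--Lehner involution, by $-a$. Over a ramified $K$ the component group at $\lambda$ is $\OO/2m$, and Frobenius acts on it by $a$. By \eqref{match1}, all four values of $\beta(K)$ are equivalent. This completes case (b).

\subsection*{Tame additive reduction}
We come to case (d). Let $\varpi_2$ be a uniformizer of $K_2$, and put $\varpi=-\Nm\varpi_2$. Let $n(X,Y)=\Nm(X+\iota Y)$, where $\OO_{K_1}=\OO_k[\iota]$.

Let $\tau$ generate tame inertia. It acts on $\tilde A$ with order $e\ge3$, and satisfies $\tau^2-t\tau+1=0$ with $t\in\OO_M$. Since $\tau$ is conjugate to $\tau^q$, there are two cases.
\begin{itemize}
\item[(P)] $e\mid q-1$, and $\sigma$ is a principal series. Put $N=q-1$.
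\item[(S)] $e\mid q+1$, and $\sigma$ is supercuspidal. Put $N=q+1$.
\end{itemize}
Then $A$ has good reduction over $L=k(\varpi^{1/N})$, which gives $\tilde A$ a model over $\F_q$. Let $\phi$ be an arithmetic Frobenius of $L$. It acts on Tate modules as the Frobenius endomorphism. In case (S), $\phi$ exchanges the eigenlines of $\tau$, so $\tr\phi=0$ and $\phi^2=-q$.

In case (P), $W_k$ acts through a character $\psi:k^\times\to M'^\times$, where $M'=M[\tau]$ is a CM field and $\psi\bar\psi=|\cdot|^{-1}$. Since $-\varpi$ is a norm from $L$, we have $\phi=\psi(-\varpi)$. Put
\[
J=J(\psi)=\sum_{y\in\F_q}\psi(n(y,1))\in\Z[\tau],\qquad z=\phi+\bar J\in M'.
\]
Replacing $\varpi_2$ by $u\varpi_2$, with $u\in\OO_k^\times$, multiplies $\phi$ by $\psi(u)^2$. We may therefore assume that $z\neq0$.

In both cases we compare $A$ with the curve
\[
Z:\quad n(y,1)=\varpi x^N .
\]
Over $L$ it has good reduction $\tilde Z:n(y,1)=x'^N$, and $\tau$ multiplies $x'$ by a primitive $N$-th root of unity. Let $\cJ=\Jac\tilde Z$. The eigenvalues of $\tau$ on the homology of $\cJ$ are the $N$-th roots of unity other than $\pm1$, each occurring once.

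\begin{lemma}\label{4.1}
Let $\ell\neq p$ be a prime.
\begin{enumerate}
\item $T_\ell\cJ$ is generated by the elements $\tau^i\gamma$, for some $\gamma$ such that $\langle\gamma,\tau\gamma\rangle=\pm1$ and $\langle\gamma,\tau^i\gamma\rangle=0$ when $i\not\equiv\pm1\pmod N$.
\item The endomorphism $\phi+\tau$ of $\cJ$ kills the points fixed by $\tau^2$.
\item In case {\rm(P)}, $\phi=-J$ on the factor of $\cJ$ on which the eigenvalues of $\tau$ have order $e$. In particular $J\bar J=q$.
\item In case {\rm(S)}, there is a nonzero $W_k$-equivariant homomorphism $h_0:\cJ\to\tilde A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The curve lifts, with $\tau$, to the complex curve $y^2=x^N+1$ with its rotation through $2\pi/N$. Take for $\gamma$ the cycle over a segment joining adjacent branch points.

(2) The quotient by $\tau^2$ has genus zero. The covering is totally ramified at the points over $x'=0,\infty$ and unramified elsewhere. By Hilbert's Theorem 90, an invariant divisor class contains an invariant divisor, and hence a divisor supported at these points. On these points $\phi$ agrees with the product of $\tau$ and the hyperelliptic involution: both exchange the two points over $0$ and fix the points over $\infty$.

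(3) Let $u\in\OO_k^\times$. Over $k((u\varpi)^{1/N})$, Frobenius is the image of $-u\varpi$, and $Z$ reduces to $x'^N=u\,n(y,1)$. This curve has $q+1+\sum_{\chi^2\neq1}\chi(u)J(\chi)$ points over $\F_q$, where $\chi$ runs over the characters of $\F_q^\times$. Letting $u$ vary, we see that $\phi=-J(\chi)$ on the line where $\OO_k^\times$ acts by $\chi$.

(4) Consider the plane in $T_\ell\cJ\otimes\bar\Q_\ell$ belonging to two mutually inverse eigenvalues of $\tau$ of order $e$. On it $\phi$ exchanges the eigenlines and has determinant $q$. So this plane occurs in the Tate module of $A$, and Tate's theorem over $\F_q$ gives $h_0$.
\end{proof}

In case (P) both signs $\epsilon(K_i)$ are $+$. In case (S) we have $\epsilon(K_1)=+$, as the conductor exponent is even. Also $\Pi^-$ is a two-dimensional representation of the dihedral group $D^\times/k^\times(1+\mathfrak p_D)$. The group $K_2^\times$ acts on it through a reflection, so $\epsilon(K_2)=-$.

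Let $f_i$ be a nonzero $K_i^\times$-invariant vector defined over $M$. Since $L(s,A/K_i)=1$, we have
\begin{equation}\label{tame}
\delta(K_1,K_2)\sim\Lambda\,c(K_1)c(K_2),\qquad \Lambda=\frac{2q}{q+1}(f_1,f_1)(f_2,f_2).
\end{equation}

\begin{lemma}\label{4.2}
We have $\Lambda\sim z\bar z$ in case {\rm(P)}, and $\Lambda\sim(q+1)\deg h_0$ in case {\rm(S)}.
\end{lemma}
\begin{proof}
\textbf{Case (P).} Fix a complex embedding of $M'$. Realize $\sigma$ on the functions on $k^2-\{0\}$ with $f(aw)=\psi(a)^2f(w)$, the action being $(gf)(w)=\psi(\det g)^{-1}f(wg)$. The invariant Hermitian form is integration over $\mathbb P^1(k)$, where we give each residue disc mass one. Up to complex scalars,
\[
f_1(X,Y)=\psi(n(X,Y)),\qquad f_2(X,Y)=\psi(\Nm(Y+\varpi_2X)).
\]
At $(X,1)$ with $X\in\OO_k$ we have $f_2=1$. At $(1,Y)$ with $Y\in\varpi\OO_k$ we have $f_1=1$ and $f_2=\psi(-\varpi)$. So the squared norms are $q+1$ and $2q$, and the inner product is $z$. For the rational vectors this gives
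\[
\frac{(f_1,f_2)^2}{(f_1,f_1)(f_2,f_2)}=\frac{z\bar z}{2q(q+1)},
\]
and the claim follows.

\medskip
\textbf{Case (S).} We construct a vector of $\cH$ fixed by $K_1^\times\times K_2^\times$. Define the tower by a formal $\OO_k$-module over $\F_q$ with $[\varpi](X)=X^{q^2}$. Its Frobenius endomorphism $\varpi_D\in D$ satisfies $\varpi_D^2=\varpi$. The space $\cM_U/\varpi_D^\Z=\cM_U^0$, with its action of $W_k$, is the base change of the deformation space over $\OO_k$.

Take $U=1+\varpi M_2(\OO_k)$. The deformation ring is regular, and the Drinfeld basis $X,Y$ generates its maximal ideal $\mathfrak m$. The universal $[\varpi]$ is the product of the linear factors given by the torsion points, times a unit congruent to $1$. Comparing linear terms gives
\[
\varpi\equiv\prod_{(a,b)\in\F_q^2-\{0\}}(aX+bY)\equiv\Delta^{q-1}\pmod{\mathfrak m^{q^2}},\qquad\Delta=X^qY-XY^q .
\]
Let $\theta^{q^2-1}=\varpi$. In the coordinates $X/\theta,Y/\theta$, the affinoid $|X|,|Y|\le|\theta|$ has smooth reduction $C:\Delta^{q-1}=1$. The group $\GL_2(\OO_k)$ acts on $C$ linearly, and $\OO_D^\times$ acts by scalars through $\F_{q^2}^\times$; compare \cite[Theorem 1.2 and \S3.1]{Yo}.

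Modulo $\varpi$, write $(X+\iota Y)^{q+1}=s+\iota\Delta$ with $s\in\F_q[X,Y]$. Taking norms gives $n(s,\Delta)=n(X,Y)^{q+1}$. Lift $s$ to $\OO_k[X,Y]$. The $k$-rational functions
\[
x=n(X,Y)/\Delta,\qquad y=s/\Delta
\]
then induce a $W_k$-equivariant map $C\to\tilde Z$, with $x'=\theta^{q-1}x$. A general point has $q^2-1$ preimages, since there are $q-1$ choices of $\Delta$ and then $q+1$ of $X+\iota Y$. The map is invariant under $\OO_{K_1}^\times$ and under $\OO_k^\times(1+\mathfrak p_D)$, because these groups multiply $n,s,\Delta$ by a common factor.

Pull $h_0$ back to $C$. Extend it by zero to the other residue curves of $\cM_U^0$, and by $\varpi_D$-invariance to $\cM_U$. The result $h$ is a nonzero element of $\cH$. The elements $\varpi_2$ and $\varpi_D$ have the same norm, so by Hilbert's Theorem 90 we may embed $K_2$ with $\varpi_2\in\varpi_D(1+\mathfrak p_D)$. Then $h$ is fixed by $K_1^\times\times K_2^\times$, and is a multiple of $f_1\otimes f_2$. By \eqref{match2},
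\[
2(q-1)(f_1,f_1)(f_2,f_2)\sim\|h\|^2=\frac{(q^2-1)\deg h_0}{\#\GL_2(\F_q)}=\frac{\deg h_0}{q(q-1)},
\]
which gives the claim.
\end{proof}

By \eqref{tame}, the next two lemmas complete the proof of Theorem~\ref{1.3}, and hence of Theorem~\ref{1.1}.

\begin{lemma}\label{4.3}
If $\lambda\nmid p$, then $c(K_1)c(K_2)\sim\Lambda$.
\end{lemma}
\begin{proof}
Put $V=T\otimes\Q$. For $u,u'\in\End(T)$, let $\nu_T(u,u')$ be the length of their common kernel on $V/T$. It is the order of the ideal of $2\times2$ minors of $\binom{u}{u'}$. That ideal is generated by $\det u$, $\det u'$ and the entries of $u\bar u'$, the bar denoting the adjugate.

The reduction over $K_i$ is unipotent, so $\ord c(K_i)$ is the length of $A(K_i)[\lambda^\infty]$. The image of $W_{K_1}$ is generated by $\tau,\phi^2$. The image of $W_{K_2}$ is generated by $\tau^2,\phi$: for odd $p$ we have $K_2=k(\sqrt\varpi)\subset L$, and for $p=2$ the order of $\tau$ is odd. Thus
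\[
\ord c(K_1)=\nu_T(\tau-1,\phi^2-1),\qquad\ord c(K_2)=\nu_T(\tau^2-1,\phi-1).
\]

\textbf{Case (P).} Write $R=M'_\lambda\cap\End(T)=\OO+\OO\vartheta$ and $\partial=\vartheta-\bar\vartheta$. Let $a,b\in R$ have norm one, and write $a=x/\bar x$. We claim that, when the left side is finite,
\begin{equation}\label{nu}
\nu_T(a-1,b^2-1)\equiv\ord\Nm\partial+\ord\Nm x\pmod2 .
\end{equation}
We may take $x=x_0+x_1\vartheta$ primitive in $R$. Then $a-1=x_1\partial/\bar x$, and $b^2-1$ is a unit times $b-\bar b=b_1\partial$. The ideal of minors is therefore
\[
\frac{\Nm\partial}{\Nm x}\,(x_1^2,\ x_1b_1,\ b_1^2\Nm x).
\]
If $\Nm x$ is a unit, the last factor is $(x_1,b_1)^2$. If not, then $x_1$ is a unit and the last factor is $\OO$. This proves \eqref{nu}.

Next, $q\equiv1$ and $J\equiv\tau$ modulo $\tau^2-1$ in $\Z[\tau]$. For odd $p$, the values $n(y,1)$ consist of $(q-1)/2$ squares and $(q+1)/2$ nonsquares, and $\tau^2-1$ divides $(q-1)/2$. For $p=2$, the elements $\tau^2-1$ and $\tau-1$ are associates and divide $q-1$. So $g=\phi J/(q\tau)\in R$ has norm one and is congruent to $\phi$, and it may replace $\phi$ in both lengths.

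Put $w=z/\bar J=1+g\tau$, so that $g\tau=w/\bar w$. Apply \eqref{nu} to $(a,b)=(\tau,g)$ and to $(g,\tau)$, and add. We obtain $\ord c(K_1)c(K_2)\equiv\ord\Nm w=\ord z\bar z$.

\medskip
\textbf{Case (S).} Here $\phi^2-1=-(q+1)$ is divisible by $\tau-1$. So $\ord c(K_1)=\ord(2-t)$.

Put $\xi=(\tau-\tau^{-1})^{-1}(1+\phi)$. Then $\tr\xi=0$, $\tr\tau\xi=1$ and $\det\xi=(q+1)/(4-t^2)$. The last is integral, because $4-t^2=(1-\tau^2)(1-\tau^{-2})$ divides $e$. So $\OO[\tau]+\OO[\tau]\xi$ is an order. Its reduced discriminant $\det(\tau\xi-\xi\tau)=q$ is a unit, so it equals $\End(T_0)$ for a lattice $T_0$.

Let $T'$ be any $W_k$-stable lattice in $V$. The ideal of minors of $(\tau-\tau^{-1},\phi-1)$ is generated by $4-t^2$ and the entries of $(4-t^2)\xi$. Hence
\[
\nu_{T'}(\tau^2-1,\phi-1)=\ord(4-t^2)-r,
\]
where $r\ge0$ is least with $\lambda^r\xi\subset\End(T')$, or equivalently with $\lambda^r\End(T_0)\subset\End(T')$. This $r$ is the distance between $T_0$ and $T'$ in the tree, and is congruent modulo $2$ to $\ord[T':T_0]$. For any stable lattice $T_1$ we conclude that
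\begin{equation}\label{lattice}
\ord c(K_2)\equiv\nu_{T_1}(\tau^2-1,\phi-1)+\ord[T:T_1]\pmod 2 .
\end{equation}

Take $T_1=h_0(T_\ell\cJ\otimes_{\Z_\ell}\OO)$, where $\lambda\mid\ell$. By Lemma~\ref{4.1}(2), $(\phi+\tau)(\tau^2-1)^{-1}$ preserves $T_\ell\cJ$, and therefore $T_1$. So the first term on the right of \eqref{lattice} is $\ord\det(\tau+1)=\ord(2+t)$.

The lattice $T_1$ has basis $h_0\gamma,\tau h_0\gamma$. Let $\zeta^{\pm1}$ be the eigenvalues of $\tau$ on $V$. By \eqref{adj}, $h_0^*h_0$ is $\deg h_0$ times the projector $N^{-1}\sum_i(\zeta^i+\zeta^{-i})\tau^i$. Lemma~\ref{4.1}(1) now gives
\[
\langle h_0\gamma,\tau h_0\gamma\rangle=\pm\frac{2-\zeta^2-\zeta^{-2}}{q+1}\deg h_0=\pm\frac{4-t^2}{q+1}\deg h_0 ,
\]
and this element generates $[T:T_1]$. Altogether
\[
c(K_1)c(K_2)\sim(2-t)(2+t)\,\frac{4-t^2}{q+1}\deg h_0\sim(q+1)\deg h_0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{4.4}
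If $\lambda\mid p$, then $c(K_1)c(K_2)\sim\Lambda$.
\end{lemma}
\begin{proof}
The component groups have order prime to $p$, because $A$ acquires good reduction over a tame extension \cite{ELL}. So $\ord c(K_1)=0$, and $\ord c(K_2)$ is the length of an index of Lie algebras.

Under a tame Galois extension, the Lie algebra of the N\'eron model is recovered by taking invariants \cite{Ed2}. Work over the maximal unramified extension and diagonalize $\tau$ on $(\Lie\mathcal A_L)_\lambda$. We obtain a basis $(e_s)$ of $(\Lie\mathcal A_k)_\lambda$ and \emph{jumps} $j_s\in[0,1)\cap\frac1N\Z$ such that the $\varpi^{-j_s}e_s$ form a basis over $L$. The $\varpi_2^{-\lfloor2j_s\rfloor}e_s$ then form a basis over $K_2$. Jumps correspond to eigenvalues of $\tau$ on $\Lie\tilde A$, by a rule independent of $A$, and inverse eigenvalues correspond to $j$ and $1-j$. The eigenspaces are defined over $\F_q$, since $\phi\tau\phi^{-1}=\tau^q$. Comparing cardinalities, we find that $\ord c(K_2)$ is the $\OO$-length of the part of $(\Lie\tilde A)_\lambda$ with jumps greater than $1/2$.

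For $\cJ$ that part is zero. Indeed, the differentials
\[
\varpi^{a/N}x^{a-1}dx\big/\tfrac{\partial}{\partial y}n(y,1),\qquad 1\le a<N/2,
\]
form a basis on the smooth model of $Z$, so its jumps are the numbers $a/N<1/2$.

Write $q=p^f$, and let $\OO'$ be an unramified extension of $\OO$ containing $W(\F_{q^2})$. Take the covariant Dieudonn\'e modules over $\F_{q^2}$ of $\tilde A[\lambda^\infty]$ and of $\cJ$, and extend their coefficients to $\OO'$, from $\OO$ and $\Z_p$ respectively. Decompose by the embeddings $i\in\Z/2f$ of $W(\F_{q^2})$ in $\OO'$, and take the eigenspaces of $\tau$ for the roots $\zeta^{\pm1}$ of $X^2-tX+1$. Since $p\nmid N$, these are direct summands of rank one. Call them $D_i^\pm$ for $\tilde A$ and $E_i^\pm$ for $\cJ$.

Number the embeddings so that the Verschiebung $\mathsf V$ lowers $i$ by one. Let $n_i^\pm$ and $m_i^\pm$ be the colengths of its images in $D_i^\pm$ and $E_i^\pm$. These are the lengths of the corresponding parts of the Lie algebras. The perfect pairings show that
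\[
n_i^++n_i^-=m_i^++m_i^-=\ord p .
\]
For each $i$, exactly one sign $\varepsilon_i$ belongs to a jump greater than $1/2$, and $m_i^{\varepsilon_i}=0$. Descending to $\F_q$, we obtain
\begin{equation}\label{lie}
\ord c(K_2)=\sum_{i=0}^{f-1}(n_i^{\varepsilon_i}-m_i^{\varepsilon_i})\equiv\sum_{i=0}^{f-1}n_i^+-\sum_{i=0}^{f-1}m_i^+\pmod2 .
\end{equation}
The endomorphism $\phi$ has the same image as $\mathsf V^f$. So the two sums on the right are the colengths of the images of $\phi$ in $D_0^+$ and $E_0^+$.

\medskip
\textbf{Case (P).} Embed $M'$ in $\OO'[1/p]$ by $\tau\mapsto\zeta$. By Lemma~\ref{4.1}(3), the right side of \eqref{lie} is $\ord(\phi/J)$. Since $\phi\bar\phi=J\bar J=q$, we have $z\bar z=z^2J/\phi$. As $\ord$ is integer-valued on $M'^\times$, it follows that $c(K_2)\sim z\bar z$.

\medskip
\textbf{Case (S).} Let $d^\pm$ be the colength of $h_0E_0^\pm$ in $D_0^\pm$. By \eqref{adj}, $\ord\deg h_0=d^++d^-$. Now $\phi$ maps $D_0^-$ to $D_0^+$ and $E_0^-$ to $E_0^+$, and commutes with $h_0$. So the right side of \eqref{lie} is $d^+-d^-$. Since $q+1$ is a unit at $\lambda$, we have $c(K_2)\sim(q+1)\deg h_0$.
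\end{proof}

\section{The case of elliptic curves with wild places of degree one}\label{S5}

In this section $M=\Q$ and $\rho$ is the principal polarization. We grant the Birch and Swinnerton-Dyer formula modulo squares for elliptic curves over $\Q$ of analytic rank at most one.

\begin{lemma}\label{5.1}
Let $E$ be an elliptic curve over $k=\Q_p$ with potentially good reduction. Then $\delta(k\times k,K)\sim1$ for every \'etale quadratic $k$-algebra $K$.
\end{lemma}
\begin{proof}
The class $\delta$ depends only on $c(K)$ and on $\tilde E$ with its action of $W_k$. These are unchanged by a small perturbation of the Weierstrass coefficients. For $c(K)$ this follows from Tate's algorithm. For $\tilde E$, the same change of variables gives a smooth model with the same reduction and the same descent automorphisms. So we may assume that $E$ is defined over $\Q$, and hence is modular. After twisting by a $p$-adic square of suitable sign, we may assume by \cite{FH} that $L(1,E/\Q)\neq0$.

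Choose an imaginary quadratic field $K_1$ that is split at $p$ and at all bad primes. Choose a quadratic field $K_2$ with completion $K$ at $p$, split at the other bad primes, and imaginary exactly when $\epsilon(K)=-1$. Then $\Sigma(K_1)=\{\infty\}$, and $\Sigma(K_2)$ is $\{p,\infty\}$ or empty. By \cite{FH} we may take the two $L$-functions to have orders one and zero, so that Theorem~\ref{1.2} applies. Its left side is a rational square, by our hypothesis and Lemma~\ref{2.1}. The factors away from $p$ are trivial by Theorem~\ref{1.3}(a),(b). So the factor at $p$ is trivial too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{1.4}]
In Section~\ref{S3}, declare every pair of twists to be linked at each wild place $v$ with $F_v=\Q_p$. The reduction there is potentially good. In Lemma~\ref{3.1}, take $A_0$ to agree with $A_1$ at such a place. Then $K_{1,v}$ is split, and Lemma~\ref{5.1} shows that the local factor is trivial. The rest of Section~\ref{S3} is unchanged. The last assertion holds because the conductor exponent of an elliptic curve is at most $2$ at places prime to $6$.
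\end{proof}

\end{document}
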